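\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[On augmentations on weak del Pezzo surfaces]{On the augmentation theorem for weak del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elagin, Xu and Zhang proved, with the help of a computer, that strong exceptional toric systems on weak del Pezzo surfaces of degree $\ge 3$ are augmentations. We deduce this from one Riemann--Roch inequality and an observation about graphs with red and blue edges. Neither the surfaces nor the toric systems have to be classified. The argument also works in degree $2$, unless the last term of the toric system has self-intersection $-3$; in that case the Fano plane gives a counterexample.
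\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the structure of exceptional collections of line bundles on rational surfaces. Lutz Hille and Markus Perling \cite{HP} encode a collection $(\O_X(D_1),\ldots,\O_X(D_n))$ of maximal length by its \emph{toric system}
$$A=(A_1,\ldots,A_n)=(D_2-D_1,\ \ldots,\ D_n-D_{n-1},\ D_1-K_X-D_n).$$
They lift toric systems along blow-ups by an operation called \emph{augmentation}, and their work leads to two questions.
\begin{itemize}
\item Does every strong exceptional toric system come from a Hirzebruch surface by augmentations and reorderings?
\item If a surface other than $\P^2$ carries such a system, is it obtained from a Hirzebruch surface in at most two steps, each step being a blow-up of distinct points?
\end{itemize}

Hille and Perling answered both questions positively for toric surfaces. Without assuming strongness, the first one was settled by Andreas Hochenegger and Nathan Ilten \cite{HI} for toric surfaces of Picard rank $\le 4$, and by Alexey Elagin and Valery Lunts \cite{EL} for del Pezzo surfaces. For weak del Pezzo surfaces of degree $\ge 3$, the answer is the main theorem of Alexey Elagin, Junyan Xu and Shizhuo Zhang \cite[Theorems 9.9 and 10.1, Corollary 10.2]{EXZ}. Our goal is a short proof of it. The terminology is recalled in Section~\ref{s_ts}.

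\begin{theorem}[See Section \ref{s_second}]
\label{t_main}
Let $X$ be a weak del Pezzo surface of degree $\ge 3$ and let $A=(A_1,\ldots,A_n)$ be a toric system on $X$.
\begin{enumerate}
\item If $A$ is strong exceptional, then it is a strong exceptional augmentation.
\item If $A$ is exceptional and $A_i^2\ge -2$ for $1\le i\le n-1$, then it is an exceptional augmentation.
\end{enumerate}
Both statements also hold in degree $2$, provided that $A_n^2\ne -3$.
\end{theorem}

We also answer the second question. In degree $\ge 3$ this is \cite[Corollary 10.3]{EXZ}. As there, the last step is an appeal to \cite[Theorem 5.11]{HP}.

\begin{theorem}[See Section \ref{s_two}]
\label{t_two}
Let $X\ne\P^2$ be a weak del Pezzo surface of degree $\ge 2$ with a strong exceptional toric system. Then $X$ is a blow-up of a Hirzebruch surface in at most two steps.
\end{theorem}

Let us compare our argument with that of \cite{EXZ}, which is the only earlier proof of Theorem~\ref{t_main} known to us. We keep its inductive scheme: reorder the collection until a $(-1)$-curve appears as a term of the toric system, and contract this curve. (A similar contraction is used by Xun Lin and Shizhuo Zhang \cite{LZ} to rule out full collections of line bundles on non-rational surfaces.) The difficulty is to find the curve. In \cite{EXZ} all possible sequences $(A_1^2,\ldots,A_n^2)$ are listed first. For $A_n^2\ge -2$ one then counts $(-1)$-classes sequence by sequence. For $A_n^2\le -3$ one runs through the families of sequences and through all types of weak del Pezzo surfaces, using a computer in degrees $3$, $4$ and $5$.

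We proceed as follows. Given a $(-1)$-curve $C$, we sort the bundles of equal anticanonical degree by their degree on $C$. If $A_n^2\ge -2$, this always makes $C$ a term. If $A_n^2\le -3$, it does so when $C\cdot G\le 1$ for all differences $G=D_j-D_i$ of maximal degree. We look for such a curve among the components of the $(-1)$-classes orthogonal to $D_n-D_1$, and we regard these classes as the vertices of a graph. Each failure produces a red and a blue edge. By Riemann--Roch every red edge meets every blue edge, and this leaves room for too few vertices.

The text is organized as follows. Sections \ref{s_div} and \ref{s_ts} contain preliminaries. They are essentially known from \cite{HP,EL,EXZ}, but we include the proofs, so that Theorem~\ref{t_main} depends only on textbook facts about surfaces. The sorting is done in Section~\ref{s_sort}. In Section~\ref{s_second} we find the curve and finish the proof of Theorem~\ref{t_main}. Section~\ref{s_ce} shows that the exception in degree $2$, discovered in \cite{EXZ}, is necessary. Theorem~\ref{t_two} is proved in Section~\ref{s_two}.

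\section{Divisors on weak del Pezzo surfaces}
\label{s_div}

We work over an algebraically closed field of characteristic zero. Throughout, $X$ is a weak del Pezzo surface of degree $d\ge 2$, that is, a smooth projective rational surface such that $-K=-K_X$ is nef and $K^2=d$. We identify divisors with their classes, put $\deg D=-K\cdot D$, and write $D\ge D'$ if $D-D'$ is effective (possibly zero).

We use the following standard facts, see \cite[Chapter 8]{Do}. The intersection form on $K^\perp$ is negative definite. An irreducible curve with negative square is a $(-1)$-curve or a $(-2)$-curve, and an irreducible curve of degree $0$ is a $(-2)$-curve. The system $|-K|$ contains a smooth curve of genus one. Contracting a $(-1)$-curve gives a weak del Pezzo surface of degree $d+1$. If $d\ge 8$, then $X$ is $\P^2$, $\F_0$, $\F_1$ or $\F_2$. If $d\le 7$, then the lattice $\Pic X$ with the class $K$ depends only on $d$. On a del Pezzo surface of degree $\le 7$ the $(-1)$-curves generate the cone of curves.

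A divisor $D$ is an \emph{$r$-class} if $D^2=r$ and $\deg D=r+2$. For such $D$ one has $\chi(-D)=0$ and $\chi(D)=\deg D$. The $(-2)$-classes are called \emph{roots}. There are finitely many $r$-classes for each $r$.

\begin{lemma}
\label{l_classes}
Let $U\ne U'$ be $(-1)$-classes and let $R\ne\pm R'$ be roots.
\begin{enumerate}
\item Every $r$-class with $r\ge -1$ is effective.
\item One has $U\cdot U'\ge 0$, $|U\cdot R|\le 1$ and $|R\cdot R'|\le 1$.
\item If $U$ is not a $(-1)$-curve, then $U\cdot\Gamma=-1$ for some $(-2)$-curve $\Gamma$. In this case $U-\Gamma$ is again a $(-1)$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For such a class $D$ we have $\chi(D)>0$, and $h^2(D)=h^0(K-D)=0$ because $\deg(K-D)<0$.

(2) The class $U-U'$ lies in $K^\perp$, so $-2-2U\cdot U'<0$. The other two bounds follow from the Cauchy--Schwarz inequality in $K^\perp$, since the projection $U+K/d$ of $U$ has square $-1-1/d>-2$.

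(3) The effective class $U$ is negative on one of its components $\Gamma$, and then $\Gamma^2<0$. By (2), either $\Gamma=U$, or $\Gamma$ is a $(-2)$-curve and $U\cdot \Gamma=-1$.
\end{proof}

A divisor $D$ is \emph{left-orthogonal} if $H^i(-D)=0$ for all $i$. Then $D$ is an $r$-class for some $r$, and $H^i(K+D)=0$ for all $i$ by Serre duality. If moreover $H^i(D)=0$ for $i>0$, then $D$ is \emph{strong left-orthogonal}. The next inequality is our main tool. It is close to the conditions on subdivisors of a left-orthogonal divisor found by Elagin \cite{E}.

\begin{lemma}
\label{l_RR}
Let $D$ be an $r$-class. If $\deg Z<\deg D$ and $K+D-Z$ is not effective, then
$$Z^2+\deg Z\le 2D\cdot Z.$$
In particular, if $D$ is left-orthogonal and $\deg D\ge 2$, then $D\cdot U\ge 0$ for all $(-1)$-classes $U$, and $D\cdot R\ge -1$ for all effective roots $R$.
\end{lemma}
\begin{proof}
The assumptions give $h^0(Z-D)=h^2(Z-D)=0$. Therefore
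$$0\ge 2\chi(Z-D)=Z^2+\deg Z-2D\cdot Z.$$
If $D$ is left-orthogonal and $Z\ge 0$, then $K+D-Z$ is not effective. So we may take $Z=U$ or $Z=R$.
\end{proof}

\begin{lemma}[Cf. {\cite[Proposition 3.2]{EXZ}}]
\label{l_slo}
A left-orthogonal divisor $D$ is strong left-orthogonal if and only if either $\deg D>0$, or $\deg D=0$ and $D$ is not effective. In the latter case $-D$ is strong left-orthogonal as well.
\end{lemma}
\begin{proof}
Take a smooth curve $\Gamma\in|-K|$. The sequence
$$0\to\O_X(K+D)\to\O_X(D)\to\O_\Gamma(D)\to 0$$
shows that $H^i(X,\O_X(D))\cong H^i(\Gamma,\O_\Gamma(D))$ for all $i$. Now apply Riemann--Roch on the genus one curve $\Gamma$.
\end{proof}

\section{Toric systems and augmentations}
\label{s_ts}

Put $n=\rank\Pic X+2=12-d$.

\begin{definition}[See \cite{HP}]
A \emph{toric system} on $X$ is a sequence of divisors $A=(A_1,\ldots,A_n)$, indexed modulo $n$, such that $A_i\cdot A_{i+1}=1$, $A_i\cdot A_j=0$ for $j\ne i,i\pm1$, and $\sum A_i=-K$.
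\end{definition}

The \emph{helix} of $A$ is a sequence $(D_i)_{i\in\Z}$ with $D_{i+1}-D_i=A_i$. The definition implies that $D_j-D_i$ is an $r$-class, for some $r$, whenever $0<j-i<n$. The system $A$ is \emph{(strong) exceptional} if the collection $(\O_X(D_1),\ldots,\O_X(D_n))$ is so, that is, if $D_j-D_i$ is (strong) left-orthogonal for $1\le i<j\le n$. By Serre duality, in an exceptional system $D_j-D_i$ is left-orthogonal whenever $0<j-i<n$.

\begin{lemma}
\label{l_basis}
Any $n-2$ cyclically consecutive terms of a toric system form a basis of $\Pic X$.
\end{lemma}
\begin{proof}
The matrix $(A_i\cdot A_{j+1})_{1\le i,j\le n-2}$ is unitriangular.
\end{proof}

We call $A$ \emph{monotone} if $\deg D_1\le\ldots\le\deg D_n$, or equivalently if $A_i^2\ge -2$ for $1\le i\le n-1$. As in \cite{EXZ}, a monotone system is \emph{of the first kind} if $\deg A_n\ge 0$, and \emph{of the second kind} otherwise. Lemma~\ref{l_slo} gives at once

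\begin{lemma}
\label{l_strong}
An exceptional toric system is strong exceptional if and only if it is monotone and no root $D_j-D_i$ with $1\le i<j\le n$ is effective. \qed
\end{lemma}

For a monotone system we put $D=D_n-D_1$. Note that $\deg D>0$ by Lemma~\ref{l_basis}. With $i,j$ ranging over $1,\ldots,n$, we put
\begin{gather*}
\cA=\{D_i-D_1\mid \deg D_i=\deg D_1\},\qquad \cB=\{D_n-D_j\mid \deg D_j=\deg D_n\},\\
\Delta(A)=\{D-\alpha-\beta\mid \alpha\in\cA,\ \beta\in\cB\}.
\end{gather*}
Thus $\Delta(A)$ is the set of differences $D_j-D_i$ of maximal degree. Each of $\cA$, $\cB$ consists of $0$ and some roots. For nonzero $\alpha,\alpha'\in\cA$ and $\beta,\beta'\in\cB$, the definition of a toric system gives
\begin{equation}
\label{e_ab}
D\cdot\alpha=D\cdot\beta=-1,\qquad \alpha\cdot\beta=0,\qquad \alpha\cdot\alpha'<0,\qquad \beta\cdot\beta'<0.
\end{equation}

We need three operations on toric systems.
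\begin{itemize}
\item A \emph{cyclic shift} sends $A$ to $(A_{k+1},\ldots,A_{k+n})$ for some $k\in\Z$. It preserves exceptionality.
\item If $\deg A_k=0$, the \emph{permutation} $\perm_k$ replaces the terms $A_{k-1},A_k,A_{k+1}$ by $A_{k-1}+A_k,\,-A_k,\,A_k+A_{k+1}$. It swaps $D_i$ and $D_{i+1}$ for all $i\equiv k \pmod n$. So permutations reorder the \emph{blocks} of the helix, by which we mean the maximal runs of consecutive members of equal degree. They do not change the degrees of the terms.
\item Let $X\to X'$ be the contraction of a $(-1)$-curve $C$. An \emph{elementary augmentation} of a toric system on $X'$ is obtained by pulling it back, inserting $C$ at any place, and subtracting $C$ from its two cyclic neighbours.
\end{itemize}

\begin{definition}[See {\cite[Section 7]{EXZ}}]
A toric system is a \emph{(strong) exceptional augmentation} if it is obtained from a toric system on a Hirzebruch surface or on $\P^2$ by a chain of the above operations in which all toric systems are (strong) exceptional. It is a \emph{standard augmentation} if it is obtained from a toric system on such a surface by elementary augmentations alone.
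\end{definition}

\begin{lemma}
\label{l_perm}
Let $A$ be exceptional, and let $A_k$ be a root which is not effective. Then $\perm_k(A)$ is exceptional. It is strong exceptional if $A$ is so and $1\le k\le n-1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l_slo}, the two bundles being swapped are completely orthogonal. This proves both claims for $k\ne n$. For $k=n$, use a cyclic shift.
\end{proof}

\begin{lemma}[Cf. {\cite[Propositions 2.21 and 3.3]{EL}}]
\label{l_down}
Let $d\le 7$, and let a $(-1)$-curve $C$ be a term of a toric system $A$. Then $A$ is an elementary augmentation of a toric system $A'$ on the blow-down of $C$. If $A$ is monotone, exceptional or strong exceptional, then so is $A'$.
\end{lemma}
\begin{proof}
Delete $C$ from $A$ and add it to both neighbours. The resulting classes are orthogonal to $C$ and form a toric system $A'$ on the blow-down. The degrees of the two modified terms go up by one, so monotonicity is preserved.

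The sum over a proper cyclic segment of $A'$ is either $G$, or $G+C$ with $G\cdot C=1$, where $G$ is the sum over a proper cyclic segment of $A$. In the second case the sequence
$$0\to\O_X(-G-C)\to\O_X(-G)\to\O_C(-1)\to 0$$
shows that $G+C$ is left-orthogonal if $G$ is. So exceptionality is preserved.

Finally, let $A$ be strong exceptional. A segment of $(A'_1,\ldots,A'_{n-2})$ of total degree $0$ contains no modified term, so it is a segment of $(A_1,\ldots,A_{n-1})$. Hence $A'$ is strong exceptional by Lemma~\ref{l_strong}.
\end{proof}

\section{Sorting along a $(-1)$-curve}
\label{s_sort}

\begin{definition}
Let $A$ be a monotone toric system. A $(-1)$-curve $C$ is \emph{suitable} for $A$ if either $A$ is of the first kind, or $C\cdot G\le 1$ for all $G\in\Delta(A)$.
\end{definition}

\begin{proposition}
\label{p_sort}
Let $C$ be suitable for a monotone exceptional toric system $A$. Then permutations and cyclic shifts transform $A$ into a system having $C$ as a term. All systems in this chain can be taken monotone and exceptional, and strong exceptional if $A$ is so.
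\end{proposition}
\begin{proof}
A root which is negative on $C$ is not effective, because effective roots are sums of $(-2)$-curves. As long as there is a root $A_k$ with $C\cdot A_k<0$, apply $\perm_k$. This preserves exceptionality by Lemma~\ref{l_perm}. The process sorts every block by the numbers $C\cdot D_i$, so it stops at some system $B$.

We have $\sum_k C\cdot B_k=1$, and by Lemma~\ref{l_basis} at least two summands are nonzero. So $C\cdot B_k<0$ for some $k$. Consider the degree of $B_k$. It is not $0$, because the process has stopped. It is not $\ge 2$, by Lemma~\ref{l_RR}. If it were negative, then $A$ would be of the second kind and $k=n$, so that $B_k=-K-G$ with $G\in\Delta(A)$, and $C\cdot B_k=1-C\cdot G\ge 0$. Hence $B_k$ is a $(-1)$-class, and $B_k=C$ by Lemma~\ref{l_classes}(2).

Suppose that $A$ is strong exceptional. If $\deg A_n\ne 0$, then $\perm_n$ was not used, and we are done by Lemma~\ref{l_perm}. If $\deg A_n=0$, we avoid $\perm_n$ by means of a shift, as in \cite[Theorem 9.9]{EXZ}. We have shown that $C=Q-P$, where $P$ and $Q$ are members of two consecutive blocks of the helix of $A$. If $Q'$ is another member of the block of $Q$, then $Q-Q'$ is a root and $C-(Q-Q')=Q'-P$ is a $(-1)$-class. Hence $C\cdot(Q-Q')=-1$, and $Q-Q'$ is not effective.

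Now move $Q$ step by step to the beginning of its block. If $\perm_n$ is called for, so that $Q=D_{n+1}$ in the current numbering, first shift to $(D_2,\ldots,D_{n+1})$. The shifted system is monotone, and its only new differences of degree $0$ have the form $Q-Q'$. So it is strong exceptional by Lemma~\ref{l_strong}, and the required permutation has become $\perm_{n-1}$. In the same way, using the opposite shift, move $P$ to the end of its block. Then $C=Q-P$ is a term.
\end{proof}

\section{Toric systems of the second kind}
\label{s_second}

\begin{proposition}
\label{p_main}
Let $d\le 7$ and let $A$ be an exceptional toric system of the second kind. If $d=2$, assume that $A_n^2\ne -3$. Then there is a $(-1)$-curve suitable for $A$.
\end{proposition}

We keep the notation $D,\cA,\cB$ of Section~\ref{s_ts}. Since $D=-K-A_n$, the assumptions give
\begin{equation}
\label{e_D}
D^2=d-4-A_n^2\ge\max(2,\,d-1).
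\end{equation}
All divisors $D-\alpha-\beta$ are left-orthogonal, so no class $K+D-\alpha-\beta$ is effective. Thus Lemma~\ref{l_RR} says that
\begin{equation}
\label{e_key}
Z^2\le 2D\cdot Z\quad\text{if $\deg Z=0$ and $Z\ge\alpha+\beta$ for some $\alpha\in\cA$, $\beta\in\cB$.}
\end{equation}

Let $\Phi$ be the set of roots $R$ with $D\cdot R=-1$ which are effective or belong to $\cA\cup\cB$. Then
\begin{equation}
\label{e_Phi}
R\cdot R'\le 0\quad\text{for all $R,R'\in\Phi$.}
\end{equation}
Indeed, if both roots lie in $\cA$ or both lie in $\cB$, this is \eqref{e_ab}. Otherwise it is \eqref{e_key} for $Z=R+R'$.

\begin{definition}
A \emph{vertex} is a $(-1)$-class $E$ with $D\cdot E=0$. A \emph{fork} with \emph{centre} at a vertex $E$ is a pair $R,R'\in\Phi$ such that
$$R\cdot E=R'\cdot E=-1,\qquad R\cdot R'=0.$$
The fork \emph{covers} a vertex $E'$ if $R\cdot E'=-1$ or $R'\cdot E'=-1$.
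\end{definition}

The vertices are partially ordered by $\ge$. Distinct vertices $E,E'$ are orthogonal: $E\cdot E'\ge0$ by Lemma~\ref{l_classes}(2), while $(E+E')^2<0$ by the Hodge index theorem.

Every vertex lies above a minimal one, so Proposition~\ref{p_main} follows from the next two lemmas.

\begin{lemma}
\label{l_fork}
Suppose that no $(-1)$-curve is suitable for $A$. Then every minimal vertex $E$ is the centre of a fork which covers all vertices $E'\ge E$.
\end{lemma}
\begin{proof}
First, any effective root $R$ with $R\cdot E=-1$ lies in $\Phi$. Indeed, $E-R$ is a $(-1)$-class, and it is not a vertex because $E$ is minimal. So Lemma~\ref{l_RR} gives both $D\cdot(E-R)\ge 1$ and $D\cdot R\ge -1$, whence $D\cdot R=-1$.

Among the $(-1)$-classes $U\le E$ with $U\cdot E\le 0$, choose a minimal one. Either $U=E$, or $U\cdot E=0$. In the second case $E-U$ is an effective root with $(E-U)\cdot E=-1$, so $E-U\in\Phi$. We now find a fork $R,R'$, using the bounds of Lemma~\ref{l_classes}(2).

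Suppose that $U$ is not a $(-1)$-curve. Take a $(-2)$-curve $R'$ with $U\cdot R'=-1$. By the choice of $U$ we have $(U-R')\cdot E\ge 1$, which forces $U\cdot E=0$ and $R'\cdot E=-1$. So $R=E-U$ and $R'$ form a fork with centre $E$.

Suppose that $U$ is a $(-1)$-curve. It is not suitable, so $U\cdot(D-\alpha-\beta)\ge 2$ for some $\alpha\in\cA$, $\beta\in\cB$. If $U=E$, then $E\cdot\alpha=E\cdot\beta=-1$, and we take $R=\alpha$, $R'=\beta$. Otherwise put $R=E-U$. Then $U\cdot D=1$, so $U\cdot R'=-1$ for some $R'\in\{\alpha,\beta\}$. By \eqref{e_Phi},
$$-1\le E\cdot R'=R\cdot R'-1\le -1,$$
and again $R,R'$ is a fork with centre $E$.

Let $E'\ge E$ be another vertex. Then $E'-E$ is an effective root, and in each of the above cases \eqref{e_key} applies to $Z=R+R'+(E'-E)$. It reads
$$-2+2E'\cdot(R+R')\le -4.$$
Hence the fork covers $E'$.
\end{proof}

\begin{lemma}
\label{l_cover}
A family of forks with pairwise distinct centres cannot cover all vertices.
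\end{lemma}
\begin{proof}
\emph{Step 1: the vertices.} This step is the classical description of surfaces of minimal degree. Identify $(\Pic X,K)$ with the Picard lattice of a del Pezzo surface $X^\circ$ of degree $d$. On $X^\circ$ all $(-1)$-classes are curves, and $D$ is nef by Lemma~\ref{l_RR}. Contract the vertices $E_1,\ldots,E_m$, which are disjoint curves on $X^\circ$. We get a del Pezzo surface $Y$, and $D$ descends to a nef class on $Y$ which is positive on all $(-1)$-curves. If $K_Y^2\le 7$, then $K_Y+D$ is nef, contrary to $D\cdot(K_Y+D)=-2$. So $Y$ is $\P^2$, $\F_0$ or $\F_1$, and $D$ is ample on $Y$. In particular $m\ge 8-d\ge 1$, and we may assume that the family is not empty.

Now solve the equation $D\cdot(K_Y+D)=-2$. On $\P^2$ it shows, since $D^2\ge 2$, that $D$ is the class of a conic. On $\F_e$, let $S$ be a fibre and let $S'$ be a section with square $-e$. For $D=aS'+kS$ with $a\ge1$ and $k>ea$, the equation is $(a-1)(2k-ea-2)=0$. So, up to interchanging the rulings of $\F_0$, we have $D=S'+kS$ with $k>e$.

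\emph{Step 2: the edges.} Let $R\in\Phi$ and $R\cdot E_i=-1$. Then $U=E_i-R$ is a $(-1)$-curve on $X^\circ$, disjoint from $E_i$, with $D\cdot U=1$. Its image in $Y$ is a curve of $D$-degree one. So $Y=\F_e$, and the image is either a fibre or, only if $k=e+1$, a section of class $S'$. Since $U^2=-1$, the root $R$ has one of the forms
$$\sum_{j\in I}E_j-S\quad(|I|=2),\qquad\qquad \sum_{j\in J}E_j-S'\quad(|J|=2-e).$$
We call $I$ a \emph{red edge} and $J$ a \emph{blue edge}; for $e=1$ the blue edges are loops. The vertices on which $R$ is negative are those of its edge. The product of a red root and a blue root is $1-|I\cap J|$, so \eqref{e_Phi} means that
\begin{center}
\emph{every red edge meets every blue edge.}
\end{center}
Two roots of the same colour with a common vertex have negative product. Therefore a fork with centre $i$ consists of a red edge $I$ and a blue edge $J$ with $I\cap J=\{i\}$, and it covers $I\cup J$. Since blue edges exist, $k=e+1$ and $D^2=e+2$. Now \eqref{e_D} gives
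$$m=8-d\ge 5-e.$$

\emph{Step 3: the graph.} Let $e=1$, and take a fork with blue loop $1$ and red edge $12$. The loop of any fork lies in $\{1,2\}$, and its red edge contains $1$. So the only other possible fork of the family has loop $2$ and red edge $12$. Only two of the $m\ge 4$ vertices are covered.

Let $e=0$, so that $m\ge 5$. Take a fork of the family with red edge $12$ and blue edge $13$, and suppose that $4$ and $5$ are covered. A fork covering $4$ has centre different from $1$, so it has an edge which contains $4$ but not $1$. This edge must be red $34$ or blue $24$. Likewise, a fork covering $5$ has the edge red $35$ or blue $25$. Edges of different colours meet, so by symmetry we may assume that the two edges are blue $24$ and blue $25$. A red edge meets each of $13$, $24$, $25$, hence contains neither $4$ nor $5$. So $4$ and $5$ are not centres, and both forks have centre $2$. Then they coincide, which is absurd: a fork has only one blue edge.
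\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
In both parts $A$ is monotone and exceptional, see Lemma~\ref{l_strong}. We use descending induction on $d$. For $d\ge 8$ there is nothing to prove. For $d\le 7$ there is a suitable curve $C$: any $(-1)$-curve will do if $A$ is of the first kind, and otherwise we use Proposition~\ref{p_main}. By Proposition~\ref{p_sort} we may assume that $C$ is a term of $A$. By Lemma~\ref{l_down}, $A$ is then an elementary augmentation of a monotone (strong) exceptional system on a weak del Pezzo surface of degree $d+1\ge 3$. The induction hypothesis applies to that system.
\end{proof}

\section{A counterexample in degree $2$}
\label{s_ce}

If $d=2$ and $A_n^2=-3$, then $D^2=1$, and in Step 1 above $D$ can be the class of a line on $\P^2$. The edges then become pairwise intersecting triples of seven vertices, which suggests the Fano plane. We use it to build a counterexample on a surface of type $6A_1$. The existence of counterexamples of this type was found by a computer search in \cite[Section 14]{EXZ}.

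We need two lemmas, which also serve in the next section. The second one is an elementary form of the spherical twists applied to toric systems by Hochenegger \cite{Ho}.

\begin{lemma}[Cf. {\cite[Theorem 4.7]{EXZ}}]
\label{l_crit}
A monotone toric system $A$ is strong exceptional if and only if none of the following classes is effective: the roots $D_j-D_i$ with $1\le i,j\le n$, and the classes $K+G$ with $G\in\Delta(A)$.
\end{lemma}
\begin{proof}
The condition is necessary by Lemma~\ref{l_slo} and Serre duality. Conversely, let $F=D_j-D_i$ with $1\le i<j\le n$. Then $h^0(-F)=0$, either by assumption or because $\deg F>0$. Replace $D_j$ by $D_n$ if their degrees differ, and likewise $D_i$ by $D_1$. By Lemma~\ref{l_classes}(1) this gives $G\in\Delta(A)$ with $G\ge F$. Hence $h^2(-F)=h^0(K+F)=0$. As $\chi(-F)=0$, the divisor $F$ is left-orthogonal. Now apply Lemma~\ref{l_strong}.
\end{proof}

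\begin{lemma}
\label{l_refl}
Let $R$ be a $(-2)$-curve and let $s_R(F)=F+(F\cdot R)R$ be the reflection in $R$. If $|F\cdot R|\le 1$, then $s_R(F)$ is effective if and only if $F$ is.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $F\cdot R=-1$. Then $s_R(F)=F-R$, and every member of $|F|$ contains $R$.
\end{proof}

Take four general points $P_1,\ldots,P_4\in\P^2$. The six lines joining them meet in three further points $P_5,P_6,P_7$, which are not collinear. The six collinear triples $T\subset\{1,\ldots,7\}$, together with $\{5,6,7\}$, are the lines of a Fano plane. The blow-up $X$ of the seven points is a weak del Pezzo surface of degree $2$. Its $(-2)$-curves are the strict transforms $R_T$ of the six lines. They are disjoint, so there are no other effective roots.

Let $w$ be the product of the six reflections $s_{R_T}$, and let $L,E_1,\ldots,E_7$ be the image under $w$ of the standard basis of $\Pic X$. Since $w(R_T)=-R_T$, we have $R_T=\sum_{i\in T}E_i-L$. Put $\alpha=E_5+E_6+E_7-L$ and
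$$(D_1,\ldots,D_{10})=(0,\ \alpha,\ E_5,\ E_6,\ E_7,\ L-E_1,\ L-E_2,\ L-E_3,\ L-E_4,\ L).$$
This defines a toric system $A$ of the second kind with $\Delta(A)=\{L,L-\alpha\}$.

The roots $\pm\alpha$ and $E_i-E_j$ are not effective. For $G\in\Delta(A)$ we have $(K+G)\cdot R_T=-1$ for all $T$, and $w(K+G)$ has plane degree $-2$ or $-1$. So $K+G$ is not effective by Lemma~\ref{l_refl}, and $A$ is strong exceptional by Lemma~\ref{l_crit}.

After any permutations and shifts, a term of degree one has the form $E_i$ or $L-E_i-E_j$. The first class is negative on $R_T$ if $i\in T$. The second is negative on $R_T$ if $i,j\notin T$, and such a $T$ exists because two lines of the Fano plane avoid any two given points. So no term is ever a $(-1)$-curve, and $A$ is not an augmentation.

\section{Application to two-step blow-ups}
\label{s_two}

We use two results of Hille and Perling.
\begin{itemize}
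\item For any toric system $A$ there is a smooth projective toric surface whose invariant curves $T_1,\ldots,T_n$, in cyclic order, satisfy $T_i^2=A_i^2$ \cite[Theorem 3.5]{HP}.
\item A rational surface other than $\P^2$ with a full strong exceptional standard augmentation is a blow-up of a Hirzebruch surface in at most two steps \cite[Theorem 5.11]{HP}.
\end{itemize}
Exceptional standard augmentations are always full \cite[Propositions 2.19 and 2.21]{EL}. Theorem~\ref{t_main} allows permutations between the blow-ups, so to apply the second result we first produce a standard augmentation. The idea of the next lemma, that a $(-1)$-class of least area is irreducible, is familiar in symplectic geometry; see for example \cite{Zh}.

\begin{lemma}
\label{l_ample}
Let $A$ be a toric system on $X$, and let $H$ be an ample $\mathbb Q$-divisor with $H\cdot A_i>0$ for all $i$. Then $A$ is a standard augmentation.
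\end{lemma}
\begin{proof}
We may assume that $d\le 7$. Let $Y$ be the toric surface attached to $A$. By Lemma~\ref{l_basis}, the rule $T_i\mapsto A_i$ identifies the lattices $(\Pic Y,K_Y)$ and $(\Pic X,K)$. Then $H$ is ample on $Y$ as well. Let $t$ be maximal such that $H+tK$ is nef on $Y$. As $\rank\Pic Y\ge 3$, the cone theorem shows that $H+tK$ vanishes on some $(-1)$-curve $T_i$. So $t=H\cdot A_i$.

Every $(-1)$-class $U$ is effective on $Y$, because $\chi(U)=1$ and $H\cdot(K-U)<0$. Hence $H\cdot U\ge t=H\cdot A_i$. By Lemma~\ref{l_classes}(3), $A_i$ is therefore a $(-1)$-curve on $X$. Contract it. The direct image of $H$ is ample, and it is positive on all terms of the system $A'$ from Lemma~\ref{l_down}. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_two}]
It suffices to find a strong exceptional system $A$ and a nef class $N$ such that
\begin{equation}
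\label{e_N}
N\cdot(K+G)<0\quad\text{for all $G\in\Delta(A)$.}
\end{equation}
Indeed, take a general ample $\mathbb Q$-divisor $H$ close to $N$, and sort those of $D_1,\ldots,D_n$ which have equal degree by the numbers $H\cdot D_i$. The system stays strong exceptional. Now $H\cdot A_i>0$ for all $i$: for $i=n$ by \eqref{e_N}, and for $i<n$ by the sorting or by Lemma~\ref{l_classes}(1). So Lemma~\ref{l_ample} and \cite[Theorem 5.11]{HP} apply.

Start with any strong exceptional $A$. If $\deg A_n>0$, take $N=-K$. Otherwise the classes in $\Delta(A)$ have degree $\ge 2$, and we let $N$ be their sum. Any $G,G'\in\Delta(A)$ differ by a sum of at most two orthogonal roots of the form $D_j-D_i$ with $1\le i,j\le n$. Hence
$$G'\cdot(K+G)=-2-\tfrac12(G-G')^2\le 0,$$
with strict inequality for $G'=G$. This proves \eqref{e_N}.

It remains to make $N$ nef. It is effective, and nonnegative on $(-1)$-curves by Lemma~\ref{l_RR}. Suppose that $N\cdot R<0$ for a $(-2)$-curve $R$. The roots $D_j-D_i$ above are different from $\pm R$, so their products with $R$ lie in $\{-1,0,1\}$. By Lemma~\ref{l_RR}, the least of the numbers $G\cdot R$, $G\in\Delta(A)$, equals $-1$. So these numbers lie in $\{-1,0,1\}$ too. By Lemmas \ref{l_crit} and \ref{l_refl}, the toric system $s_R(A)$ is strong exceptional. Passing to it replaces $N$ by the effective class $N+(N\cdot R)R$, which has smaller degree with respect to a fixed ample divisor. After finitely many such steps $N$ is nef.
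\end{proof}

\end{document}
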